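\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Optimal constraints on scalar potentials\\[1mm] for source-free domain walls in AdS/CFT}
\end{center}

\begin{abstract}
We consider domain walls that join two $AdS_{d+1}$ vacua with all sources switched off. For one scalar in a fixed background it is known that the potential must be fine-tuned and that $V''<-d^2/4$ somewhere. We strengthen both statements, with full back-reaction and any number of scalars. First we prove that, for every potential, the values of Newton's constant that allow a wall have measure zero. Then we find the optimal bound on $V''$: a wall of depth $\epsilon$ and field-space length $\ell$ is compatible with $V''\ge-M^2$ if and only if $M>d/2$ and $\ell>\ell_*(M,\epsilon)$, where $\ell_*$ is the length of a unique extremal solution. Without back-reaction the last condition reads $2\epsilon<M^2\ell^2\tanh\big(\pi d/(4\sqrt{M^2-d^2/4})\big)$. With back-reaction we obtain the optimal bound in closed form for a linear combination of $V''$ and $V$.
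\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence, spontaneous breaking of conformal symmetry is described by a domain wall with vanishing sources. Building on the solvable model of \cite{BLS}, Bajc and Lugo \cite{BL} asked which bulk potentials allow such a wall between two vacua. For one scalar in a fixed $AdS_{d+1}$ they found that: a) the parameters of the potential must be tuned; b) $V''<-d^2/4$ somewhere. For general potentials point a) came from counting integration constants, while b) was proved for potentials generated by a superpotential.

The tuning persists with gravity \cite{Cor}. The same counting is used in the single-field analyses of \cite{KNS,GKNW}, and flows of several fields are studied in \cite{NSS}. The tuned walls lie at the threshold where gravity quenches vacuum decay \cite{MPW,Esp}, and inequalities for tensions and distances, of a different kind from b), are given in \cite{MPW,BM}. The closest rigorous results we know concern the fixed background, where the wall equation is that of a travelling front of speed $d$. There b) is a version of the classical upper bound on the front speed \cite{HR}, and for a generic potential the relevant fronts form a discrete set \cite{JR,OBR}.

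Two questions remain. The first is whether some special potential, with many fields, global symmetries or flat directions, can evade the counting. We show that none can: for every potential, almost every value of the gravitational coupling forbids the wall.

The second is how negative $V''$ has to be. The constant $-d^2/4$ ignores both the depth of the true vacuum and its distance from the UV one. Our main result is the necessary and sufficient relation among depth, length and $V''$, at any gravitational coupling, for any number of fields and any field-space metric, with no superpotential assumed. It improves on \cite{BL} already in the setting of that paper, where the vacua are at $t=0,1$. With $M^2=-\min_{[0,1]}V''$ it gives $M>d/2$ and
\begin{equation}\label{intro}
|V(1)|<\frac{M^2}{2}\,\tanh\frac{\pi d}{4\sqrt{M^2-d^2/4}}
\end{equation}
and no smaller right-hand side is possible.

Section \ref{setup} contains the equations and definitions. In Section \ref{arc} we construct the extremal solution and compute it in two cases. The fine-tuning is proved in Section \ref{tuning}. The optimal bound is stated and shown to be necessary in Section \ref{bound}, and sufficient in Section \ref{sharp}. Section \ref{cons} gives some applications.

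\section{\label{setup}Walls with back-reaction ($\kappa\ge0$)}

We take $d\ge2$ and $n$ real scalars $t^i$, with a smooth positive metric $G_{ij}(t)$ and a smooth potential,
\begin{equation}
S=\int \dd^{d+1}x\,\sqrt{|g|}\left(\frac{R+d(d-1)}{2\kappa^2}-\frac12\,G_{ij}\,\partial_Mt^i\,\partial^Mt^j-V(t)\right)
\end{equation}
The UV vacuum is at $t=0$. It has unit radius and all its masses are above the Breitenlohner-Freedman bound,
\begin{equation}\label{UV}
V(0)=0\quad,\quad\nabla V(0)=0\quad,\quad m^2_{UV}>-d^2/4
\end{equation}
We use the ansatz $g=\dd s^2+a(s)^2\eta_{\mu\nu}\dd x^\mu\dd x^\nu$, $t=t(s)$. A dot denotes $\dd/\dd s$, and in pure AdS $s=\log z$. With
\begin{equation}
H\equiv-\dot a/a\qquad;\qquad k\equiv\kappa^2/(d-1)
\end{equation}
the equations of motion are
\begin{equation}\label{eom}
D_s\dot t=d\,H\,\dot t+\nabla V\quad,\quad \dot H=k\,|\dot t|^2\quad,\quad H^2=1+\frac kd\left(|\dot t|^2-2V\right)
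\end{equation}
where $D_s$, $\nabla$ and the norm refer to $G_{ij}$. The fixed background is the case $k=0$, $H=1$.

By a \emph{wall} we mean a non-constant solution, defined for all $s$ and with $H>0$, such that
\begin{equation}\label{bc}
|t|+|\dot t|=O(e^{\beta s})\quad(s\to-\infty)\qquad;\qquad (t,\dot t)\to(t_{IR},0)\quad(s\to+\infty)
\end{equation}
for some $\beta>d/2$ and some critical point $t_{IR}$ of $V$. The UV exponents are $d/2\pm\sqrt{d^2/4+m_{UV}^2}$, so the first condition says that the sources vanish. Nothing is assumed about the masses at $t_{IR}$, and the fields need not be monotonic.

Along a wall we define
\begin{equation}
u\equiv|\dot t|\quad,\quad W(s)\equiv\int_{-\infty}^s u^2\,\dd s'\quad,\quad f(W)\equiv d\left(W+\frac k2\,W^2\right)
\end{equation}
Integrating (\ref{eom}) we get the usual first order relations \cite{ST},
\begin{equation}\label{first}
H=1+kW\qquad;\qquad V=\frac12\,u^2-f(W)
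\end{equation}
The \emph{depth} and the \emph{length} of the wall are
\begin{equation}
\epsilon\equiv-V(t_{IR})=f(W_{IR})>0\qquad;\qquad \ell\equiv\int_{-\infty}^{\infty}u\,\dd s
\end{equation}
Here $W_{IR}=W(\infty)>0$ is determined by $\epsilon$, and so is $H_{IR}=\sqrt{1+2k\epsilon/d}$. The ratio of the UV and IR central charges is $H_{IR}^{d-1}$. For the first order walls of \cite{BL} one has $k=0$, $\ell=1$ and $\epsilon=|V(1)|$.

\section{\label{arc}The extremal solution}

Let us fix $\epsilon>0$, $M>d/2$ and a number $b$ with $0\le b\le dk$. We will study lower bounds on $V''-bV$. The choice $b=0$ gives the second derivative itself, while $b=dk$ is exactly solvable. At $k=0$ they coincide.

The potentials which saturate the bound, $U''-bU=-M^2$, with $U(0)=0$ and $U'(0)=p>0$ are
\begin{equation}
U(x)=p\,C_b'(x)-M^2\,C_b(x)\qquad;\qquad C_b(x)\equiv\frac{\cosh\sqrt b\,x-1}{b}
\end{equation}
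with $C_0=x^2/2$. We release a single field $x$ from rest in this potential,
\begin{equation}\label{arceq}
\dot x=v\quad,\quad\dot v=d\,(1+kw)\,v+U'(x)\quad,\quad\dot w=v^2
\end{equation}
with $x=v=w=0$ at $s=0$. It follows that
\begin{gather}
U(x)=\frac12\,v^2-f(w)\label{arcfirst}\\
\ddot v-d\,(1+kw)\,\dot v+\left[M^2+b\,f(w)-\left(dk+\frac b2\right)v^2\right]v=0\label{veq}
\end{gather}
In particular the zeros of $v$ are simple.

We call the solution an \emph{arc} if $v$ has a first positive zero $s_*$ and $w(s_*)=W_{IR}$. Its length is
\begin{equation}
\ell_*(M,\epsilon)\equiv x(s_*)
\end{equation}
At that point $U(\ell_*)=-\epsilon$ and $U'(\ell_*)=\dot v(s_*)<0$. We now show that there is exactly one arc, and that $\ell_*$ is continuous in $M$.

\subsection{Existence}

We use an overshoot-undershoot argument, as in \cite{Col}. Let $(0,s_1)$ be the maximal interval on which the solution exists with $v>0$ and $w<W_{IR}$.

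On this interval $x$ is bounded. Indeed, if $U'$ has a positive zero then $U\to-\infty$ at large $x$, whereas (\ref{arcfirst}) gives $U\ge-\epsilon$. If it has none, $v$ increases and $w=\int v\,\dd x<W_{IR}$ bounds $x$. By (\ref{arcfirst}) $v$ is bounded too, so there is no blow-up.

If $s_1$ were infinite, $x$ would tend to a critical point of $U$ with $U=-f(w(\infty))<0$. But the only possible critical point at $x>0$ is a maximum with $U>0$. So $s_1$ is finite, and either we have an arc or one of the following holds at $s_1$:
\begin{itemize}
\item $v=0$ and $w<W_{IR}$ (undershoot),
\item $v>0$ and $w=W_{IR}$ (overshoot).
\end{itemize}
Both are open conditions on $(p,M)$, because the crossings are transversal.

For $p\to0$ we have $w=O(p^2)$ on bounded intervals, and (\ref{veq}) gives
\begin{equation}\label{lin}
\frac vp\to e^{ds/2}\,\frac{\sin\bar\nu s}{\bar\nu}\qquad;\qquad\bar\nu\equiv\sqrt{M^2-d^2/4}
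\end{equation}
so small $p$ undershoots. For large $p$ we have $U\ge px/2$ on $[0,1]$, and hence $v\ge\sqrt{px}$ and $w\ge\frac23\sqrt{p}\,x^{3/2}$ there. So large $p$ overshoots. Since the half-line is connected, some $p$ gives an arc.

\subsection{\label{comp}A comparison principle}

Take an arc. Let $\cV$, $\cW$ be Lipschitz functions on $[0,\ell]$ which satisfy
\begin{gather}
\cV(0)=\cW(0)=0\quad,\quad\cV(\ell)=-\epsilon\quad,\quad\cV'(\ell^-)\le0\quad,\quad\cW(\ell)\ge W_{IR}\label{c1}\\
\cV\ge\frac12\,\cW'^2-f(\cW)\qquad;\qquad\cV''-b\,\cV\ge-M^2\label{c2}
\end{gather}
The first inequality in (\ref{c2}) is meant almost everywhere, and the second in the sense of distributions. We claim that
\begin{equation}\label{claim}
\ell\le\ell_*\quad\Longrightarrow\quad\ell=\ell_*\ \text{ and }\ \cV=U
\end{equation}

First we extend $\cV$ and $\cW$ by constants to $[0,\ell_*]$. This preserves (\ref{c2}), since $\cV'$ can only jump upwards at $\ell$. The difference $\cV-U$ vanishes at both ends and obeys $(\cV-U)''\ge b\,(\cV-U)$. On a maximal interval where it were positive, it would be convex with zero end values, which is impossible. Hence
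\begin{equation}\label{below}
\cV\le U
\end{equation}

Next we follow $\psi(s)\equiv\cW(x(s))-w(s)$ along the arc. From (\ref{arcfirst}) and (\ref{c2}),
\begin{equation}
\dot\psi=\cW'v-v^2\le\frac12\,\cW'^2-\frac12\,v^2\le\cV-U+c\,\psi
\end{equation}
where $c=d\,\big(1+\frac k2(\cW+w)\big)$ is bounded. Since $\psi(0)=0$ and $\psi(s_*)\ge0$,
\begin{equation}
0\le\psi(s_*)\le\int_0^{s_*}\dd s\;\exp\left(\int_s^{s_*}c\right)(\cV-U)
\end{equation}
Together with (\ref{below}) this forces $\cV=U$ on $[0,\ell_*]$. As $U$ is not constant on any interval, $\ell=\ell_*$, and (\ref{claim}) is proved.

Given two arcs, we can take for $\cV,\cW$ the functions $U,w$ of the shorter one, expressed in terms of $x$. Then (\ref{claim}) shows that both have the same slope $p=p_*$, so the arc is unique. By connectedness all $p<p_*$ undershoot and all $p>p_*$ overshoot. These conditions are open in $(p,M)$, so $p_*$ is continuous in $M$. The same is then true of the simple zero $s_*$ and of $\ell_*$.

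\subsection{Analytic solutions}

\noindent\underline{Case I: $k=0$}
\medskip

Here $b=0$ and (\ref{lin}) is exact. Thus $s_*=\pi/\bar\nu$, and
\begin{equation}
\ell_*=\frac{p}{M^2}\left(1+e^{\pi d/(2\bar\nu)}\right)\qquad;\qquad\epsilon=\frac12\,M^2\ell_*^2-p\,\ell_*
\end{equation}
Eliminating $p$ we find
\begin{equation}\label{lprobe}
\ell_*^2=\frac{2\epsilon}{M^2}\,\coth\frac{\pi d}{4\bar\nu}
\end{equation}
This arc is the limit of the monotonic three-piece solution of \cite{BLS,BL} in which the two outer masses become infinite.

\medskip
\noindent\underline{Case II: $b=dk>0$}
\medskip

Now $U=M^2/b-B\cosh\sqrt b\,(x-x_M)$, where $x_M\in(0,\ell_*)$ is the maximum and $B>0$. This potential is known to be integrable in cosmology \cite{deR,FSS}, and we borrow the linearizing variables from there. Let
\begin{equation}
\theta\equiv\frac{\sqrt b}{2}\,(x-x_M)\quad,\quad h\equiv\frac d2\,(1+kw)\quad,\quad P\equiv\frac{d^2}{4}-\frac b2\,U=A\cosh^2\theta+\mu^2\sinh^2\theta
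\end{equation}
The real constants $A$ and $\mu^2$ satisfy $A+\mu^2=bB>0$ and
\begin{equation}\label{A}
A=\mu^2+\frac{d^2}{2}-M^2
\end{equation}
Equations (\ref{arceq}) and (\ref{arcfirst}) become
\begin{equation}
\dot h=2\dot\theta^2\quad,\quad h^2-\dot\theta^2=P\quad,\quad\ddot\theta-2h\dot\theta=-\frac12\,\frac{\dd P}{\dd\theta}
\end{equation}
For $X=e^{-\int h}\cosh\theta$ and $Y=e^{-\int h}\sinh\theta$ they give $\ddot X=AX$ and $\ddot Y=-\mu^2Y$. Therefore $q_X=-\dot X/X$ and $q_Y=-\dot Y/Y$ obey
\begin{equation}
\dot q_X=q_X^2-A\qquad;\qquad\dot q_Y=q_Y^2+\mu^2
\end{equation}

At the ends of the arc $\dot\theta=0$. So both $q$'s start at $h_0\equiv d/2$ and end at $h_1\equiv dH_{IR}/2$, and the end values of $P$ are $h_0^2$ and $h_1^2$. Since $\theta(0)<0<\theta(s_*)$, we have $A<h_0^2$. The function $q_X$ stays finite. Instead $Y$ has exactly one zero, so $q_Y$ goes to $+\infty$ and returns from $-\infty$ to $h_1>0$, which requires $\mu^2>0$. Equating the two expressions for $s_*$ we get
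\begin{equation}\label{mu}
\int_{h_0}^{h_1}\frac{\dd q}{q^2-A}=\frac\pi\mu+\int_{h_0}^{h_1}\frac{\dd q}{q^2+\mu^2}
\end{equation}
By (\ref{A}) the allowed range is $0<\mu<\bar\nu$. On it the left side increases to infinity and the right side decreases from infinity, so (\ref{mu}) has exactly one root. The end values of $P$ then give
\begin{equation}\label{lgrav}
\ell_*=\frac{2}{\sqrt{dk}}\left(\operatorname{arcsinh}\sqrt{\frac{h_0^2-A}{A+\mu^2}}+\operatorname{arcsinh}\sqrt{\frac{h_1^2-A}{A+\mu^2}}\right)
\end{equation}

\section{\label{tuning}Why no potential escapes the fine-tuning}

Let $V(t;\lambda)$ and $k(\lambda)\ge0$ depend smoothly on a parameter $\lambda$ in an open interval. We keep $G_{ij}$ fixed and assume (\ref{UV}) for every $\lambda$. To each wall we associate the convergent integral
\begin{equation}\label{I}
I\equiv\int_{-\infty}^\infty\dd s\;a^d\,Q\qquad;\qquad Q\equiv\partial_\lambda V+\frac d2\,W^2\,\partial_\lambda k
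\end{equation}
We will prove that \emph{the values of $\lambda$ for which there is a wall with $I\ne0$ form a set of Lebesgue measure zero. For $n=1$ this set is at most countable.}

The condition $I\neq0$ holds automatically, for every wall, in each of these cases:
\begin{itemize}
\item $\lambda=k$ at fixed $V$, since then $Q>0$.
\item $V=V_0+\lambda V_1$ at fixed $k$, where $V_1\ge0$ is positive in a punctured neighborhood of $t=0$. A mass term is an example.
\item $V=\lambda V_0$ with $\lambda>0$, at fixed $k$. Integration by parts gives $\int a^du^2=d\int a^dHW$, so that by (\ref{first}) $\lambda I=-\frac d2\int a^d\,W<0$.
\end{itemize}
Thus, whatever the potential, almost every point of such a family has no wall at all leaving the given UV vacuum. The proof combines an identity of Melnikov type \cite{Pal} with Sard's theorem, and needs no transversality.

\subsection{An identity for perturbations}

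We introduce $\Pi_i=G_{ij}\dot t^j$ and regard
\begin{equation}
E\equiv\frac12\,G^{ij}\Pi_i\Pi_j-V\quad,\quad H=\sqrt{1+\frac{2kE}{d}}\quad,\quad W=\frac{2E}{d\,(1+H)}
\end{equation}
as functions of $(t,\Pi,\lambda)$ on the open set where $H>0$. There (\ref{eom}) is the smooth flow
\begin{equation}\label{flow}
\dot t=\partial_\Pi E\quad,\quad\dot\Pi=-\partial_tE+d\,H\,\Pi\quad,\quad\dot\lambda=0
\end{equation}
and we have $f(W)=E$ and $\dot W=\Pi\cdot\dot t$.

For a solution $(\delta t,\delta\Pi,\delta\lambda)$ of the linearized flow, let $\alpha\equiv\Pi\cdot\delta t-\delta W$. Then
\begin{equation}
\dot\alpha=\dot\Pi\cdot\delta t-\dot t\cdot\delta\Pi=d\,H\,\Pi\cdot\delta t-\left(\partial_tE\cdot\delta t+\partial_\Pi E\cdot\delta\Pi\right)
\end{equation}
Varying $f(W)=E$ shows that the last bracket equals $d\,H\,\delta W+Q\,\delta\lambda$. Hence
\begin{equation}\label{mel}
\frac{\dd}{\dd s}\left(a^d\alpha\right)=-a^d\,Q\,\delta\lambda
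\end{equation}

\subsection{The two ends of the wall}

We need two standard facts about invariant manifolds \cite{Kel,HPS}. It is enough to work on a small interval of $\lambda$, on which a single $\beta>d/2$ lies below all the exponents $d/2+\sqrt{d^2/4+m_{UV}^2}$.

In the UV we use the strong unstable manifold theorem with parameters. The solutions that are $O(e^{\beta s})$ as $s\to-\infty$ do not depend on the choice of $\beta$ within the gap between the two sets of exponents. Near $t=\Pi=0$ they form a smooth $(n+1)$-dimensional manifold, with $\lambda$ as one of its coordinates. Linearized solutions tangent to it have $(\delta t,\delta\Pi)=O(e^{\beta s})$. Its images under the flow at integer times are countably many manifolds $\cN_{UV}$, which together contain every point of every wall. Since $W$ vanishes to second order at $t=\Pi=0$, we have $\alpha=O(e^{2\beta s})$, while $a^d=O(e^{-ds})$. So for perturbations tangent to $\cN_{UV}$,
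\begin{equation}\label{endUV}
a^d\alpha\to0\qquad(s\to-\infty)
\end{equation}

In the IR we use the center-stable manifold theorem. Every equilibrium of (\ref{flow}), degenerate or not, has a neighborhood and a locally invariant $C^{n+2}$ manifold $\cN_{IR}$ that contains all forward orbits staying in that neighborhood. At the equilibrium, $\cN_{IR}$ is tangent to the generalized eigenspaces with non-positive real part. For a small enough neighborhood, perturbations tangent to $\cN_{IR}$ along these orbits therefore grow at most like $e^s$. On a wall $H\ge1$, so $a^d=O(e^{-ds})$ and for such perturbations
\begin{equation}\label{endIR}
a^d\alpha\to0\qquad(s\to+\infty)
\end{equation}
Countably many of these neighborhoods cover all the equilibria.

\subsection{Sard's theorem}

Fix one $\cN_{UV}$ and one $\cN_{IR}$. Let $Z\subset\cN_{UV}\cap\cN_{IR}$ be the set of points which lie on a wall with $I\ne0$, and whose forward orbit stays in the chosen IR neighborhood. Every wall with $I\neq0$ meets one of these countably many sets, so it suffices to treat one of them.

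At a point of $Z$, take a vector tangent to both manifolds. Integrating (\ref{mel}) with (\ref{endUV}) and (\ref{endIR}) gives $I\,\delta\lambda=0$, that is
\begin{equation}\label{crit}
\delta\lambda=0\quad\text{on}\quad T\cN_{UV}\cap T\cN_{IR}
\end{equation}

Write $\cN_{IR}$ as the regular zero set of $C^{n+2}$ functions $F_j$, and restrict these to $\cN_{UV}$. For a set $J$ of indices, let $\Sigma_J\subset\cN_{UV}$ be the set where the $F_j$ with $j\in J$ vanish and have independent differentials. It is a $C^{n+2}$ manifold of dimension at most $n+1$.

At each point of $Z$ we can choose $J$ so that these differentials are a basis for the span of all the $\dd F_j$. The point then lies on $\Sigma_J$, and there $T\Sigma_J=T\cN_{UV}\cap T\cN_{IR}$. By (\ref{crit}) it is a critical point of the function $\lambda$ on $\Sigma_J$. Sard's theorem \cite{Sard} says that the critical values of a $C^r$ function on a manifold of dimension at most $r$ have measure zero. There are finitely many $J$, so $\lambda(Z)$ has measure zero.

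For $n=1$, (\ref{crit}) leaves only the direction of the flow. The relevant $\Sigma_J$ are then curves, and each wall through $Z$ occupies an open segment of one of them. Different orbits are disjoint, so there are at most countably many. This completes the proof.

\section{\label{bound}$M>d/2$ and $\ell>\ell_*$}

We come to the main result. Fix $k\ge0$, $0\le b\le dk$, $\epsilon>0$, $0<\ell<\infty$ and $M\ge0$. With $e\equiv\dot t/u$ the unit tangent to the wall, consider the condition
\begin{equation}\label{curv}
e^ie^j\,\nabla_i\nabla_jV-b\,V\ge-M^2\qquad\text{wherever }\dot t\ne0
\end{equation}
\emph{A model having a wall of depth $\epsilon$ and length $\ell$ which obeys (\ref{curv}) exists if and only if}
\begin{equation}\label{main}
M>\frac d2\qquad\text{\emph{and}}\qquad\ell>\ell_*(M,\epsilon)
\end{equation}
\emph{When (\ref{main}) holds, the model can be chosen with one field, a monotonic wall, and any prescribed dimensions $\Delta^{UV}>d/2$ and $\Delta^{IR}>d$.}

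The length $\ell_*$ is given by (\ref{lprobe}) for $k=0$ and by (\ref{lgrav}) for $b=dk>0$. In the other cases it is determined by (\ref{arceq}), and we have no closed form. In this section we prove the ``only if'' part.

\subsection{Reduction to one field}

At a zero $s_0$ of $\dot t$ we have $\nabla V\ne0$, since otherwise the solution would be constant. Thus $\dot t\simeq(s-s_0)\nabla V$, and such turning points are isolated. We can then use the arc length $\sigma=\int_{-\infty}^su$ as a variable. Let $\cV(\sigma)$ and $\cW(\sigma)$ be the values of $V$ and $W$ along the wall. They are Lipschitz, and
\begin{equation}\label{red}
\cW'=u\quad,\quad\cV'=e\cdot\nabla V\quad,\quad\cV=\frac12\,\cW'^2-f(\cW)
\end{equation}
In particular $\cV'\to0$ at both ends.

Between turning points, the part of (\ref{eom}) normal to $e$ reads $u^2D_\sigma e=(\nabla V)^\perp$. Therefore
\begin{equation}
\cV''=e^ie^j\,\nabla_i\nabla_jV+\frac{|(\nabla V)^\perp|^2}{u^2}
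\end{equation}
At a turning point $\cV'$ jumps from $-|\nabla V|$ to $+|\nabla V|$. So both the bending and the reversals of the path contribute positively to $\cV''$, and (\ref{curv}) implies
\begin{equation}\label{dist}
\cV''-b\,\cV\ge-M^2
\end{equation}
in the sense of distributions on $(0,\ell)$.

\subsection{The first inequality}

This step also covers $\ell=\infty$. Suppose that $M\le d/2$. We integrate (\ref{dist}) from $\sigma=0$, where $\cV=\cV'=0$, with the non-negative kernel $C_b'(\sigma-\sigma')$. Since $C_b$ increases with $b$,
\begin{equation}\label{lower}
\cV\ge-\frac{d^2}{4}\,C_b\ge-\frac{d^2}{4}\,C_{dk}=\frac12\,\bar W'^2-f(\bar W)\qquad;\qquad\bar W\equiv\frac d2\,C_{dk}(\sigma)
\end{equation}
The equality follows from $C_{dk}'^2=2C_{dk}+dk\,C_{dk}^2$. For $\chi(s)\equiv W(s)-\bar W(\sigma(s))$, equations (\ref{red}) and (\ref{lower}) give
\begin{equation}
\dot\chi=u^2-u\,\bar W'\ge\frac12\,u^2-\frac12\,\bar W'^2\ge\bar c\,\chi\qquad;\qquad\bar c\equiv d\left(1+\frac k2\,(W+\bar W)\right)\ge d
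\end{equation}
So $\chi\exp(-\int_0^s\bar c)$ is non-decreasing. It tends to zero as $s\to-\infty$, because by (\ref{bc}) both $\chi$ and $\bar c-d$ are $O(e^{2\beta s})$ with $2\beta>d$. Hence $\chi\ge0$.

If $\chi$ were positive somewhere, it would afterwards grow at least like $e^{ds}$, whereas $\chi\le W_{IR}$. Thus $\chi\equiv0$ and $u=\bar W'(\sigma)$. But then $u$ is positive and increasing, and cannot tend to zero in the IR. This contradiction proves that $M>d/2$.

\subsection{The second inequality}

Since $M>d/2$, the arc exists. By (\ref{red}) and (\ref{dist}) the pair $\cV,\cW$ satisfies (\ref{c1}) and (\ref{c2}). If $\ell\le\ell_*$, the comparison principle (\ref{claim}) would give $\cV=U$. This is impossible, because $\cV'(0)=0$ while $U'(0)=p_*>0$. Hence $\ell>\ell_*$.

This last step did not use the absence of sources. For $M>d/2$ the bound $\ell>\ell_*$ therefore holds also for flows between two vacua driven by relevant couplings.

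\section{\label{sharp}Why the bound cannot be improved}

We now assume (\ref{main}) and build a smooth potential with the required wall, by attaching tails to an arc.

\subsection{The potential from the profile}

Let $\omega\equiv H_{IR}(\Delta^{IR}-d)>0$. Take any smooth $u(s)>0$ which is proportional to $e^{\Delta^{UV}s}$ near $-\infty$ and to $e^{-\omega s}$ near $+\infty$, and which satisfies
\begin{equation}\label{norm}
\int u\,\dd s=\ell\qquad;\qquad\int u^2\,\dd s=W_{IR}
\end{equation}
Put $t=\int_{-\infty}^su$ and $W=\int_{-\infty}^su^2$. As a function of $t$, $W$ is smooth. It equals $\frac12\Delta^{UV}t^2$ near $t=0$ and $W_{IR}-\frac12\omega\,(\ell-t)^2$ near $t=\ell$, and we extend it to the real line by these expressions.

Then $t(s)$, with $H=1+kW$, is a monotonic wall for $V=\frac12W'^2-f(W)$, of depth $\epsilon$ and length $\ell$. Its masses are the required ones,
\begin{equation}
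V''(0)=\Delta^{UV}(\Delta^{UV}-d)\qquad;\qquad V''(\ell)=H_{IR}^2\,\Delta^{IR}(\Delta^{IR}-d)
\end{equation}
Differentiating the field equation and writing $y\equiv\dot u/u$, we get
\begin{equation}\label{K}
V''-bV=\dot y+y^2-d\,H\,y+b\,f(W)-\left(dk+\frac b2\right)u^2
\end{equation}
It remains to choose $u$ so that (\ref{K}) is at least $-M^2$ everywhere.

\subsection{The profile}

By continuity of $\ell_*$ there is an $M_0\in(d/2,M)$ with $\ell_0\equiv\ell_*(M_0,\epsilon)<\ell$. Let $v,w$ describe its arc on $[0,s_*]$, and put $y_0\equiv\dot v/v$. By (\ref{veq}), the right side of (\ref{K}) evaluated on $(y_0,v,w)$ equals $-M_0^2$. The zeros of $v$ are simple, so $y_0\simeq1/s$ near $0$, $y_0\simeq-1/(s_*-s)$ near $s_*$, and $\dot y_0<0$ near both.

For small $\eta>0$ choose a smooth function $\varphi(s)$ with $0\le\dot\varphi\le1$, equal to $\eta$ for $s\le0$, to $s$ on $[2\eta,s_*-2\eta]$, and to $s_*-\eta$ for $s\ge s_*$. We define a smooth $y$ in three regions:
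\begin{enumerate}
\item[(1)] For $s\le-1$, $y$ is non-decreasing. It equals $\Delta^{UV}$ for $s\le-2$ and reaches $y_0(\eta)$ at $s=-1$.
\item[(2)] For $-1\le s\le s_*+1$, $y(s)=y_0(\varphi(s))$.
\item[(3)] For $s\ge s_*+1$, $y$ first rises monotonically to zero, which it reaches at $s_*+2$. It stays at zero for a time $T\ge0$. It then decreases to its final constant value $-\omega$, along a fixed profile with $\dot y\ge-d^2/4$.
\end{enumerate}
Let $\hat u$ be the function with logarithmic derivative $y$ which equals $v$ on $[2\eta,s_*-2\eta]$.

On $[-1,2\eta]$ and $[s_*-2\eta,s_*+1]$, $\hat u$ decays outwards from a value $O(\eta)$, at a rate $|y|\ge1/(3\eta)$. In regions (1) and (3) it is therefore $O(e^{-1/(3\eta)})$. We set $T=L/\hat u(s_*+2)$ with $0\le L\le\ell$, so that the plateau adds exactly $L$ to the length. Uniformly in $L$,
\begin{equation}
\int\hat u\,\dd s=\ell_0+L+O(\eta^2)\qquad;\qquad\int\hat u^2\,\dd s=W_{IR}+O(\eta^3)
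\end{equation}
We take $u=N\hat u$, with $N=1+O(\eta^3)$ fixed by the second condition in (\ref{norm}). For small $\eta$, the integral of $u$ is below $\ell$ at $L=0$ and above $\ell$ at $L=\ell$. It is continuous in $L$, so some $L$ also gives the first condition.

\subsection{The second derivative}

In region (2) we have $\dot y=\dot\varphi\,\dot y_0(\varphi)\ge\dot y_0(\varphi)$, since $\dot\varphi\ne1$ only where $\dot y_0(\varphi)<0$. Moreover
\begin{equation}
y=O(1/\eta)\quad,\quad W-w(\varphi)=O(\eta^3)\quad,\quad u^2-v^2(\varphi)=O(\eta^2)
\end{equation}
Comparing (\ref{K}) with its value on the arc at time $\varphi(s)$, we obtain
\begin{equation}
V''-bV\ge-M_0^2-O(\eta^2)
\end{equation}
In region (1), $\dot y\ge0$ and $y^2-dHy\ge-d^2H^2/4$, with $H-1$ exponentially small. In region (3), $\dot y\ge-d^2/4$ and $y\le0$. In both, $f(W)\ge0$ and $u$ is exponentially small, so that
\begin{equation}
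V''-bV\ge-\frac{d^2}{4}-O(\eta^2)
\end{equation}
Since $d/2<M_0<M$, condition (\ref{curv}) holds everywhere for small $\eta$. This finishes the proof of the statement in Section \ref{bound}.

\section{\label{cons}Some applications}

\subsection{One field in a fixed background}

For $k=0$ and $\ell=1$, equations (\ref{main}) and (\ref{lprobe}) give (\ref{intro}). Its right side tends to $d^2/8$ from above as $M\to d/2$, and behaves as $\pi dM/8$ for large $M$. We conclude that:
\begin{itemize}
\item the constant $-d^2/4$ of \cite{BL} is optimal precisely when $|V(1)|\le d^2/8$;
\item for a deep vacuum the optimal lower bound on $-\min V''$ grows like $\big(8V(1)/(\pi d)\big)^2$.
\end{itemize}
As an example take the superpotential $W=\Delta\,(t^2/2-t^3/3)$ used in \cite{BL}, with $\Delta>d/2$. It has $\epsilon=d\Delta/6$ and $-\min V''=\Delta^2/2+d^2/6$. At large $\Delta$ our bound is $16\Delta^2/(9\pi^2)$, which has the correct growth in $\Delta$.

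\subsection{The ratio of central charges}

For $b=dk>0$ and $M\to d/2$ we have $\mu\to0$ and $A\to d^2/4$. Then (\ref{lgrav}) tends to $(2/\sqrt{dk})\operatorname{arccosh}H_{IR}$. Therefore, as soon as
\begin{equation}
H_{IR}>\cosh\frac{\sqrt{dk}\;\ell}{2}
\end{equation}
the combination $V''-dk\,V$ must go below $-d^2/4$ by a definite amount, which is fixed by (\ref{A})--(\ref{lgrav}).

For $b=0$ and $k>0$ there is also an elementary bound, weaker than the optimal one. On a wall $0\le W\le W_{IR}$, so $f(W)\le\bar d\,W$ with $\bar d\equiv d\,(1+H_{IR})/2$ and $\bar d\,W_{IR}=\epsilon$. The pair $\cV,\cW$ then satisfies (\ref{c1}) and (\ref{c2}) with $k=0$ and $d$ replaced by $\bar d$. Section \ref{arc} never used that $d$ is an integer, so for $M>\bar d/2$
\begin{equation}
\epsilon<\frac{M^2\ell^2}{2}\,\tanh\frac{\pi\bar d}{4\sqrt{M^2-\bar d^2/4}}
\end{equation}

\subsection{The geodesic distance}

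With several fields $\ell$ depends on the path taken by the wall. It can be replaced by the geodesic distance if there is a $C^1$ function $\cW(t)$ with
\begin{equation}
\cW(0)=0\qquad;\qquad V\ge\frac12\,|\nabla\cW|^2-f(\cW)
\end{equation}
This is the inequality behind the positive energy theorems of \cite{Bou,Tow}, and such a function is called a weak fake superpotential in \cite{EN}.

Let $t_1$ be any critical point with $V(t_1)=-\epsilon<0$, whether or not a wall reaches it. Suppose that (\ref{curv}) holds, with $M>d/2$, along a geodesic of length $D$ from $0$ to $t_1$, where $e$ is now the tangent to the geodesic. Then
\begin{equation}
D>\ell_*(M,\epsilon)
\end{equation}
To see this, restrict $V$ and $\cW$ to the geodesic, where they satisfy (\ref{c2}). For $k>0$ we may replace $1+k\cW$ by its modulus without changing $\cW'^2$ or $f(\cW)$. After that, $f(\cW(t_1))\ge\epsilon$ implies $\cW(t_1)\ge W_{IR}$, so (\ref{c1}) holds too. Since $\nabla V(0)=0$, (\ref{claim}) excludes $D\le\ell_*$.

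\subsection{Global symmetries}

When a wall breaks a continuous global symmetry, as in the $SU(3)\to SU(2)\times U(1)$ model of \cite{BL}, it belongs to a continuous family and the IR vacuum has flat directions. Statements about generic potentials do not apply to such a model, but Section \ref{tuning} does, provided (\ref{UV}) holds. If gravity is switched on at fixed $V$, then for almost every $\kappa$ no wall leaves the symmetric vacuum, whatever the pattern of symmetry breaking. To keep the dilaton and the Goldstone bosons of that model, the potential must be retuned as a function of $\kappa$.

\end{document}
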